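\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\tHam}{\widetilde{\rm Ham}}
\newcommand{\Cal}{{\rm Cal}}
\newcommand{\pf}{\noindent{\it Proof:}\ }
\def\qed{\hfill\rule{2.3mm}{2.3mm}\medskip}

\begin{document}

\title{\bf On the Hamiltonian group of a Poisson manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the abelianization of the universal covering of the compactly
supported Hamiltonian group of an arbitrary smooth Poisson manifold. It is the
zeroth Poisson homology with compact supports, modulo Casimir functions. No
assumption is made on the rank or on the singularities. We deduce that this
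group is perfect if and only if its Lie algebra is perfect, and that the
Hamiltonian group has a simple commutator subgroup when all the leaves are
dense. For symplectic manifolds these are theorems of Banyaga.
\end{abstract}

\section{Introduction}

A {\em Hamiltonian diffeomorphism} of a Poisson manifold $(M,\pi)$ is the
time-one map of the flow generated by a time-dependent function $H_t$, which
will always be smooth and compactly supported. These maps form a group
$\Ham(M)$. Their generating paths, taken up to homotopy, form its universal
covering $\tHam(M)$ (see Section 2).

\medskip

The commutator subgroups of the classical diffeomorphism groups have been
studied since the work of Herman, Thurston and Mather \cite{He73,T74,M74}.
Banyaga proved that, for a connected symplectic manifold, $\tHam(M)$ is perfect
when $M$ is closed, and that otherwise the Calabi invariant identifies its
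abelianization with $\R$ \cite{B78}. There are analogous results for locally
conformal symplectic structures \cite{HR99}, contact structures \cite{R10} and
regular foliations \cite{R95}. Hamiltonian groups of regular Poisson manifolds
were studied by Rybicki \cite{R01}. The purpose of this paper is to extend
Banyaga's theorem to all Poisson manifolds.

As far as we know, this problem was open even for general Poisson structures of
constant rank. The classical proof uses Darboux charts to transfer the question
to a torus, where Herman's conjugacy theorem applies. A Poisson manifold has no
such local model: its transverse structure is arbitrary, and its zeros cannot
be moved at all.

\medskip

Let $\g=C^\infty_c(M)$, let $\{\g,\g\}$ be the space of finite sums of
brackets, and let ${\cal C}\subset\g$ be the space of Casimir functions. We
prove that $H\mapsto\int_0^1H_t\,dt$ induces an isomorphism
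$$\tHam(M)\big/[\tHam(M),\tHam(M)]\ \cong\ \g\big/(\{\g,\g\}+{\cal C}).$$
No closure is taken on either side.

In Section 3, we work along the zero set of $\pi$ and reduce the problem to
Hamiltonians which are smaller than every power of $|\pi|$. In Section 4, we
work in a splitting chart. There we trade a diffeomorphism, up to a fixed
number of commutators, for a much smaller one supported in a slab of half the
width. In Section 5, we carry out infinitely many of these exchanges at once,
in disjoint slabs which accumulate inside infinitely many charts.

Several classical ideas enter. The use of infinitely many disjoint copies comes
from Mather's treatment of homeomorphisms \cite{M71}; see \cite{S77} for
commutators of flat diffeomorphisms. The folding of supports is close to
Mather's rolling-up construction \cite{M74}. The convergence of the iteration
is obtained by the smoothing method of Nash and Moser \cite{Mo66}.

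\medskip

Section 2 fixes the notation. The main result is Theorem \ref{main}, and it
rests on Theorems \ref{zeros} and \ref{iteration}. Applications are given at
the end of Section 5.

\section{Preliminaries}

Let $(M,\pi)$ be a Poisson manifold of dimension $d$, without boundary. We
write $X_Hf=\{H,f\}$. A {\em Hamiltonian} is an element $H$ of
${\cal P}=C_c^\infty([0,1]\times M)$, and $\phi^t_H$ is its flow. The
operations
$$H\#K=H+K\circ(\phi_H^t)^{-1},\qquad \overline H=-H\circ\phi_H^t$$
make ${\cal P}$ a group; they correspond to the product and the inverse of
flows. Note that $\overline H\#K=(K-H)\circ\phi_H^t$. The group $\Ham(M)$ acts
on ${\cal P}$ by the automorphisms $\psi_*H=H\circ\psi^{-1}$.

Two Hamiltonians are {\em homotopic} if they are joined by a family in
$C_c^\infty([0,1]^2\times M)$ with constant time-one map. The quotient group is
$\tHam(M)$. We denote by $\chi$ the homomorphism from ${\cal P}$ onto the
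abelianization of $\tHam(M)$, written additively.

Reparametrizing time in products of flows gives two standard facts. First, if
$\psi=\phi_K^1$ then $\psi_*H$ is homotopic to $K\#H\#\overline K$, so that
$\chi(\psi_*H)=\chi(H)$. Second, $H$ is homotopic to the product of the $N$
Hamiltonians $N^{-1}H_{(i+t)/N}$. We call this {\em subdivision}. It allows us
to make Hamiltonians as small as we wish.

Let $\delta$ be the Koszul--Brylinski operator on 1-forms, given by
$\delta(f\,dg)=\{f,g\}$. It commutes with Poisson diffeomorphisms, and it maps
the compactly supported 1-forms onto $\{\g,\g\}$. For any function $K$,
\begin{equation}\label{prim}
K\circ\phi_H^t-K=-\delta\int_0^t(\phi_H^\tau)^*(K\,dH_\tau)\,d\tau .
\end{equation}
If $H$ depends on a parameter $s$, the $s$-derivative of its flow is generated
by
\begin{equation}\label{var}
K_t=\Big(\int_0^t\partial_sH_\tau\circ\phi^\tau_H\,d\tau\Big)\circ
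(\phi_H^t)^{-1},\quad\mbox{and}\quad
\partial_sH-\partial_tK=\delta(H\,dK).
\end{equation}

Let $\Omega$ be the space of time-dependent compactly supported 1-forms. For
$\alpha\in\Omega$ we abbreviate $\phi_{\delta\alpha}$ to $\phi_\alpha$ and
$\chi(\delta\alpha)$ to $\chi(\alpha)$. With the product
$\alpha\#\beta=\alpha+(\phi_\alpha^t)_*\beta$, the space $\Omega$ is a group
and $\delta:\Omega\to{\cal P}$ is a homomorphism.

\begin{prop}\label{calabi}
The formula $\Cal(H)=\int_0^1H_t\,dt$ defines a surjective homomorphism
$$\Cal:\tHam(M)\longrightarrow\g/(\{\g,\g\}+{\cal C}).$$
Its kernel consists of the classes of the Hamiltonians $\delta\alpha$, with
$\alpha\in\Omega$.
\end{prop}

\pf Additivity follows from (\ref{prim}). Homotopy invariance follows from
(\ref{var}), because $K_1$ is a Casimir function when the time-one map is
constant. Autonomous Hamiltonians give surjectivity, and clearly
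$\Cal(\delta\alpha)=0$.

Suppose that $h=\int_0^1H_t\,dt$ lies in $\{\g,\g\}+{\cal C}$. Put
$Y_t=\int_0^t(H_\tau-h)\,d\tau$. The time-one maps of the autonomous
Hamiltonians $Y_t$ form a loop, which is contracted by scaling $Y$. By
(\ref{var}) and (\ref{prim}), this loop is generated by
$L=H-h+\delta\beta$ for some $\beta\in\Omega$. Thus $H$ is homotopic to
$(H-L)\circ\phi_L^t$, which has the form $\delta\alpha+c$ with
$c\in{\cal C}$. The term $c$ is removed by a linear homotopy. \qed

If $\theta_0=0,\theta_1,\dots,\theta_L$ are functions with
$\theta_L\alpha=\alpha$, then
\begin{equation}\label{frag}
\alpha=\alpha_1\#\cdots\#\alpha_L,\qquad
\alpha_l=(\phi^t_{\theta_{l-1}\alpha})^*\big((\theta_l-\theta_{l-1})\alpha\big).
\end{equation}
By subdivision and (\ref{frag}), every $\delta\alpha$ is homotopic to a product
of Hamiltonians $\delta\alpha_l$, with each $\alpha_l$ supported in a member of
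a given open cover. We call this {\em fragmentation}.

\section{Reduction along the zero set}

Let $Z$ be the zero set of $\pi$. We denote by $I^m$ the space of functions
which are locally combinations, with smooth coefficients, of monomials of
degree $m$ in the components $\pi^{ab}$. The coefficients may depend on time
and on other parameters, and $I^m$ is stable under integration in these
parameters. We write $I^m\Omega$ for the elements of $\Omega$ with coefficients
in $I^m$. A form is {\em flat} if it lies in $I^m\Omega$ for all $m$.

\begin{thm}\label{zeros}
If $\chi$ vanishes on flat forms, then it vanishes on $\Omega$.
\end{thm}

We begin with some observations. A Hamiltonian flow $\phi$ fixes $Z$ and
satisfies
\begin{equation}\label{tensor}
\pi^{ab}\circ\phi=\sum_{i,j}\pi^{ij}\,\partial_i\phi^a\,\partial_j\phi^b .
\end{equation}
Hence it preserves each $I^m$, and $f\circ\phi-f\in I$ for all $f$. Since
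$\partial_iI^m\subset I^{m-1}$, we also have, for $l,m\geq1$,
\begin{equation}\label{lie}
\delta(I^m\Omega)\subset I^m,\qquad
{\cal L}_{X_H}(I^l\Omega)\subset I^{l+m-1}\Omega\quad\mbox{if }H\in I^m .
\end{equation}
The last inclusion holds for functions as well.

For $U\in{\cal P}$ and $y\in\g$, define
$$J_yU=\int_0^1U\circ\phi_y^{-s}\,ds,\qquad
e(U,y)=(\phi_U^t)^*\big((J_yU)\,dy\big).$$
Then $\delta e(U,y)=\overline U\#(\phi_y^1)_*U$. Consequently $\chi(c)=0$ for
every product $c$ of such forms, and
\begin{equation}\label{replace}
\delta\alpha-\delta c=\delta\beta\quad\mbox{implies}\quad
\chi(\alpha)=\chi\big((\phi_c^t)^*\beta\big).
\end{equation}

Fix a relatively compact coordinate ball $B$ whose coordinates extend to
functions $x_i\in\g$. Call a form {\em localized} if it vanishes near
$Z\setminus K$ for some compact set $K\subset B$. Hamiltonian flows preserve
this condition, with the same $K$, and $e(U,y)$ satisfies it when $U$ is
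supported in $K$. A localized element of $I^m\Omega$ is the sum of a flat form
and of a combination of the forms $\pi^\mu dx_i$. Here $\pi^\mu$ runs over the
monomials of degree $m$, and the coefficients can be supported in any given
neighborhood of $K$.

\begin{lemma}\label{one}
If $\alpha$ is supported in $B$, then $\chi(\alpha)=\chi(\alpha')$ for some
localized $\alpha'\in I\Omega$.
\end{lemma}

\pf Write $\alpha=\sum\alpha_i\,dx_i$ and put
$c=e(\alpha_1,x_1)\#\cdots\#e(\alpha_d,x_d)$. Then
$$\delta c=\sum_i\int_0^1\{\alpha_i,x_i\}\circ\Psi_{i,s}\,ds,$$
where the $\Psi_{i,s}$ are compositions of Hamiltonian flows. Since
$\{\alpha_i,x_i\}\in I$, formula (\ref{prim}) gives
$\delta\alpha-\delta c=\delta\beta$ with $\beta\in I\Omega$ localized. Apply
(\ref{replace}). \qed

\begin{lemma}\label{two}
If $\alpha\in I\Omega$ is localized, then $\chi(\alpha)$ is a finite sum of
terms $\chi(\alpha')$ with $\alpha'\in I^2\Omega$ localized.
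\end{lemma}

\pf For a collection of functions $w=(w_{iab})$, put
$\omega(w)=\sum w_{iab}\pi^{ab}dx_i$. Up to a flat form, $\alpha=\omega(v)$
with $v$ compactly supported in $B$. We look for $w$ such that
$$c=e(U_1,\varepsilon x_1)\#\cdots\#e(U_d,\varepsilon x_d),\qquad
U_i=\varepsilon^{-1}\sum_{a,b}w_{iab}\pi^{ab},$$
is congruent to $\alpha$ modulo $I^2\Omega$.

By (\ref{tensor}), if the Jacobian matrix of a Hamiltonian flow $\phi$ is
congruent to $g$ modulo $I$, then
$$\phi^*\omega(w)\equiv\omega\big((g^{T})^{\otimes3}w\big)\pmod{I^2\Omega}.$$
Modulo $I$, Jacobian matrices multiply pointwise under composition. That of
$\phi^s_{\varepsilon x_i}$ is $\exp(s\varepsilon DX_{x_i})$ modulo $I$.
Moreover,
$$\partial_jX_{U_i}^k\equiv\varepsilon^{-1}\sum_{a,b,l}
w_{iab}\,\partial_l\pi^{ab}\,\partial_j\pi^{lk}\pmod I .$$
The right-hand side is a matrix $\varepsilon^{-1}Q_i(x,w)$ which is linear in
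$w$ and contains no derivative of $w$. Thus $D\phi_{U_i}^t\equiv g_i$ modulo
$I$, where $\dot g_i=\varepsilon^{-1}Q_i(x,w)g_i$ and $g_i(0)=1$.

Now $c$ is a sum of averages of pull-backs of the forms
$\varepsilon U_i\,dx_i$, by compositions of the flows of the $U_j$ and of the
$\varepsilon x_j$ and of their inverses. Hence
$$c\equiv\omega\big(L(x,\varepsilon,g_1,\dots,g_d)\,w\big)\pmod{I^2\Omega},$$
where $L$ is a smooth matrix function with $L(x,0,1,\dots,1)=1$. Fix
$\varepsilon>0$ such that $L$ is invertible for $x$ near the support of $v$ and
all $g_i$ near $1$. After subdivision, $v$ is so small that the ordinary
differential equations
$$\dot g_i=\varepsilon^{-1}Q_i(x,L^{-1}v)\,g_i,\qquad g_i(0)=1,$$
have a solution for $0\leq t\leq1$, which is smooth in $x$. Take $w=L^{-1}v$
and apply (\ref{replace}) with $\beta=\alpha-c$. \qed

\begin{lemma}\label{three}
If $\alpha\in I^2\Omega$ is localized, then $\chi(\alpha)=\chi(\alpha')$ for
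some flat $\alpha'$.
\end{lemma}

\pf Let $y_1,\dots,y_{2d}$ be the functions $x_i$ and $\sqrt2\,x_i$. For
$U=(U_1,\dots,U_{2d})$, put $c(U)=e(U_1,y_1)\#\cdots\#e(U_{2d},y_{2d})$. We
claim that, for $U\in I^2$, $V\in I^m$ and $m\geq2$,
\begin{equation}\label{linear}
c(U+V)-c(U)\equiv\sum_i(J_{y_i}V_i)\,dy_i\pmod{I^{m+1}\Omega}.
\end{equation}
Indeed, by (\ref{lie}), the flow of an element of $I^2$ acts trivially on
$I^m\Omega/I^{m+1}\Omega$, and the flow of an element of $I^m$ acts trivially
on $I^2\Omega/I^{m+1}\Omega$. All the forms and Hamiltonians which are
multiplied in $c(U)$ have coefficients in $I^2$. Replacing $U$ by $U+V$ changes
them by elements of $I^m$, and so composes their flows with flows of elements
of $I^m$. This gives (\ref{linear}).

Next we compute $J_{x_i}$ modulo $I^{m+1}$. Let $\mathbf p$ be the column of
monomials of degree $m$. On $B$ we have $X_{x_i}\mathbf p=A\mathbf p$ for a
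smooth matrix $A$. If $v$ is a row of functions and
$V_s=ve^{-sA}\mathbf p$, then $\partial_sV_s+X_{x_i}V_s\in I^{m+1}$. Therefore
$V_0\circ\phi_{x_i}^{-s}\equiv V_s$, and for real $r$,
$$J_{rx_i}(v\mathbf p)\equiv v\,E(rA)\,\mathbf p\pmod{I^{m+1}},\qquad
E(z)=\frac{1-e^{-z}}{z}.$$
The entire functions $E(z)$ and $E(\sqrt2z)$ have no common zero. Hence there
are entire functions $P_1,P_2$ with
$P_1(z)E(z)+\sqrt2P_2(z)E(\sqrt2z)=1$ (see \cite{Hel40}). Taking
$vP_1(A)\mathbf p$ and $vP_2(A)\mathbf p$ for the components of $V$ which
correspond to $x_i$ and $\sqrt2x_i$, we obtain $v\mathbf p\,dx_i$ on the right
of (\ref{linear}).

By induction, we find $V^{(m)}=\sum_\mu v^{(m)}_\mu\pi^\mu\in I^m$, for
$m\geq2$, such that
$$c(V^{(2)}+\cdots+V^{(m)})\equiv\alpha\pmod{I^{m+1}\Omega}.$$
The supports grow by arbitrarily small amounts, so we can keep all the
coefficients supported in one compact subset of $B$.

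It remains to sum the series as in Borel's lemma. Let
$\sigma_\varepsilon=\sigma(|\pi|^2/\varepsilon^2)$, where
$\sigma\in C_c^\infty(\R)$ equals $1$ near $0$. If $\pi^\nu$ has degree $j$,
the $C^k$ norm of $\sigma_\varepsilon\pi^\nu$ on a compact set is
$O(\varepsilon^{j-k})$. Choose $\varepsilon_m$ so that the
$C^{\lfloor m/4\rfloor}$ norms of the functions
$\sigma_{\varepsilon_m}v_\mu^{(m)}\pi^\nu$, with $m/2\leq\deg\pi^\nu\leq m$,
have sum at most $2^{-m}$. Then $U=\sum\sigma_{\varepsilon_m}V^{(m)}$ is
smooth, and $U-\sum_{m<l}V^{(m)}\in I^l$ for every $l$. By (\ref{linear}), the
form $\alpha-c(U)$ is flat. We conclude by (\ref{replace}). \qed

\noindent{\it Proof of Theorem \ref{zeros}:} Use fragmentation, and then Lemmas
\ref{one}, \ref{two} and \ref{three}. \qed

\section{Generating functions in a splitting chart}

In this section the manifold is $\R^2\times\{y\in\R^{d-2}:|y|<4\}$, with
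coordinates $x=(p,q,y)$ and Poisson structure
\begin{equation}\label{split}
\partial_p\wedge\partial_q+\Pi(y).
\end{equation}
The structure $\Pi$ ranges over a $C^\infty$-bounded set, and all constants are
uniform on this set. Functions are supported in $\{|p|,|q|,|y|\leq2\}$. We
write $\|\cdot\|_k$ for the $C^k$ norm and $T_vF(p,q,y)=F(p-v,q,y)$. A function
is {\em small} if its $C^4$ norm is below a sufficiently small constant.

\subsection{The local group}

The product $\#$ loses derivatives. We avoid this loss by means of the local
symplectic groupoid of Karasev and Weinstein \cite{K87,W87}, in the following
explicit form (see also \cite{C22}).

Give $T^*\R^d$ the bracket
$\{f,g\}=\partial_xf\,\partial_\xi g-\partial_\xi f\,\partial_xg$. Let
$\phi_\xi^s$ be the flow of the linear function $\xi$ for the structure
(\ref{split}). For $\xi$ near $0$, define $\mu(x,\xi)$ and $\nu(x,\xi)$ by
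$$x=\int_0^1\phi_\xi^{-s}\big(\mu(x,\xi)\big)\,ds,\qquad
\nu(x,\xi)=\mu(x,-\xi).$$
Then $\mu$ is a Poisson map. Let $\Phi_H^t$ be the flow of $H\circ\mu$. A
neighborhood of the zero section is a local symplectic groupoid with target
$\mu$, source $\nu$, inversion $\xi\mapsto-\xi$ and product
$(x,\xi)\cdot z=\Phi^1_\xi(z)$. The flows $\Phi_H^t$ are right invariant. These
formulas show that the structure maps commute with translations in $p$, and
that they satisfy uniform bounds over $|y|\leq3$.

For small $F$, the maps $\mu_F(x)=\mu(x,dF(x))$ and $\nu_F(x)=\nu(x,dF(x))$ are
diffeomorphisms. The Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\partial_tF_t=H_t\circ\mu_{F_t},\qquad F_0=0,
\end{equation}
says that $\Phi_H^t$ carries the zero section to the graph of $dF_t$. It
attaches a Hamiltonian to every path of small functions starting at $0$, and
such a path to every sufficiently small Hamiltonian. Both have the same
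support, and $\phi_H^t=\mu_{F_t}\circ\nu_{F_t}^{-1}$. By linear interpolation
of paths, the homotopy class of $H$ depends only on $F_1$. For the path $tF$ we
write
$$H^F_t=F\circ\mu_{tF}^{-1},\qquad \Lambda(F)=\int_0^1H_t^F\,dt .$$

Let $F*G$ be the endpoint of the path attached to $H^F\#H^G$. The graph of
$d(F*G)$ is the groupoid product of the graphs of $dF$ and $dG$. Thus $*$ is a
local group law, the inverse of $F$ is $-F$, and $H^{F*G}$ is homotopic to
$H^F\#H^G$. We put $[F,G]=F*G*(-F)*(-G)$.

\begin{lemma}\label{estimates}
For small $F$ and $G$ there is a 1-form $b(F,G)$ such that
$$\Lambda(F*G)=\Lambda(F)+\Lambda(G)+\delta b(F,G).$$
Both $F*G$ and $b(F,G)$ vanish outside the supports of $F$ and $G$. For
$k\geq4$,
\begin{equation}\label{lossless}
\|F*G\|_k+\|b(F,G)\|_{k-2}\leq C_k\big(\|F\|_k+\|G\|_k\big).
\end{equation}
The maps $*$, $\Lambda$ and $b$ are smooth and tame in the sense of {\rm
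\cite{H82}}. At the origin, $b$ and $\Lambda(F)-F$ vanish to second order, and
$F*G-F-G+\frac12\{F,G\}$ vanishes to third order.
\end{lemma}

\pf The graph of $d(F*G)$ is parametrized by
\begin{equation}\label{graph}
x\longmapsto\Phi^1_{\xi(x)}\big(x,dG(x)\big),\qquad
\xi=dF\circ\nu_F^{-1}\circ\mu_G .
\end{equation}
So $d(F*G)$ is obtained from $dF$ and $dG$ by composition and by inversion of
maps which are $C^1$-close to the identity. These operations are smooth and
tame, and satisfy linear $C^{k-1}$ estimates without loss
\cite[II.2.2--2.3]{H82}. This gives the bound for $F*G$.

Put $S=(1-s)\,(tF)*(tG)+st\,(F*G)$, and let $H=\partial_tS\circ\mu_S^{-1}$ and
$K=\partial_sS\circ\mu_S^{-1}$. Since $\mu$ is Poisson, equality of the mixed
derivatives of $S$ gives $\partial_sH-\partial_tK=\delta(H\,dK)$. We have $K=0$
for $t=0,1$. Also $H=H^F\#H^G$ for $s=0$, and $H=H^{F*G}$ for $s=1$.
Integrating, and applying (\ref{prim}) to $H^F\#H^G$, we obtain $b$ as a sum of
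integrals of forms $u\,dv$. Here $u$ and $v$ are linear combinations of the
functions $F$, $G$ and $F*G$, composed with maps controlled in $C^{k-1}$. This
proves the assertions about $b$.

Finally, $\mu_F={\rm id}+\frac12X_F$ to first order. Hence $H^F=F$ up to third
order, and (\ref{HJ}) gives $\partial_t\big((tF)*(tG)\big)=F+G-t\{F,G\}$ up to
third order. \qed

We shall use tameness in the following way. Let $\Psi$ be one of finitely many
compositions of the maps above, and let $A$ be its tuple of arguments. There is
an integer $l$ such that, when $\|A\|_l$ is small enough,
\begin{equation}\label{taylor}
\|\partial_s^j\Psi(sA)\|_k\leq C_k\|A\|_l^{j-1}\|A\|_{k+l},\qquad
j=1,2,3,\quad 0\leq s\leq1 .
\end{equation}

\subsection{The iteration}

Consider the boxes
\begin{align*}
R_n&=\{|p|\leq2^{-n},\ |q|,|y|\leq2-2^{-n}\},\\
R_n'&=\{|p|\leq2^{1-n},\ |q|,|y|\leq2-2^{-n-1}\}.
\end{align*}
A {\em pair of level $n$} consists of a small function $F$ supported in $R_n$
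and of a 1-form $a$ in the variables $y$, supported in $|y|\leq2-2^{-n}$, such
that
$$\iint\Lambda(F)\,dp\,dq=\delta a .$$
We put $N_k(F,a)=\|F\|_k+\|a\|_{k-2}$. The form $a$ has to be carried along
because $\delta$ need not have closed range. For a 1-form $\beta$ in all the
variables, let $\beta^\flat=\sum_i(\iint\beta_{y_i}\,dp\,dq)\,dy_i$. Then
$\iint\delta\beta\,dp\,dq=\delta\beta^\flat$. Finally, put $v_i=(i-9)/4$ for
$1\leq i\leq17$.

\begin{thm}\label{iteration}
There are an integer $k_1$ and constants $\eta,\vartheta>0$ with the following
property. Let $(F_0,a_0)$ be a pair of level $0$ with
$\epsilon_0=N_{k_1}(F_0,a_0)\leq\eta$. Then, for $n\geq0$, there are small
functions $F_n$, $A_{n,i}$, $B_{n,i}$, $G_{n,i}$, supported in $R_n'$, such
that
\begin{align}
F_n&=[A_{n,1},B_{n,1}]*\cdots*[A_{n,d},B_{n,d}]*G_{n,1}*\cdots*G_{n,17},
\label{cut}\\
F_{n+1}&=T_{-v_12^{-n}}G_{n,1}*\cdots*T_{-v_{17}2^{-n}}G_{n,17}.\label{fold}
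\end{align}
The factors in (\ref{fold}) are supported in $R_{n+1}$. For every $k$ there is
$k'$ such that all the functions of index $n$ have $C^k$ norm at most
$$C_k\big(1+N_{k'}(F_0,a_0)\big)\,\epsilon_0^{\,\vartheta(5/4)^n}.$$
\end{thm}

\pf We may assume $\epsilon_0>0$. The integers $\gamma$ and $k_1$ will be
chosen in Step 3. Put $\lambda_n=\epsilon_0^{-(5/4)^n/\gamma}$. We construct
pairs $(F_n,a_n)$ of level $n$ whose norms $N_k(n)$ satisfy
\begin{equation}\label{hyp}
N_4(n)\leq\lambda_n^{-\gamma},\qquad 1+N_{k_1}(n)\leq\lambda_n^{k_1-2\gamma}.
\end{equation}
For any fixed $C$ we have $C^{n+1}\leq\lambda_n$ for all $n$, provided that
$\eta$ is small. We drop the index $n$ where possible.

\medskip
\noindent{\it Step 1: removing commutators.} Let $S$ denote convolution at
scale $\lambda^{-1}$, with a smooth kernel supported in the unit ball, of
integral $1$, whose moments of orders $1,\dots,k_1$ vanish. We have
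$$\|Sf\|_{k+j}\leq C\lambda^j\|f\|_k,\qquad
\|f-Sf\|_k\leq C\lambda^{-j}\|f\|_{k+j}\quad(\mbox{the latter for }j\leq k_1).$$
Choose bump functions $h_1(p)$ and $h_2(q)$ of integral $1$, adapted to
$|p|\leq2^{-n}$ and $|q|\leq1$, and put $h=h_1h_2$. The functions
$$u=\int_{-\infty}^p\Big(SF-h_1\!\int SF\,dp\Big)dp,\qquad
v=h_1\int_{-\infty}^q\Big(\int SF\,dp-h_2\!\iint SF\,dp\,dq\Big)dq$$
satisfy $SF=\partial_pu+\partial_qv+h\iint SF\,dp\,dq$. Define
$$W=\partial_pu+\partial_qv+h\,\delta Sa=\sum_{i=1}^d\{f_i,x_i\},$$
where the $f_i$ are $-v$, $u$ and the components of $h\,Sa$. Then
\begin{equation}\label{error}
F-W=(F-SF)+h\iint\big(SF-\Lambda(F)\big)\,dp\,dq+h\,\delta(a-Sa).
\end{equation}

The $f_i$ are supported in $R_n$ enlarged by $\lambda^{-1}$. Choose a cut-off
function $\zeta$, supported in $R_n'$ and equal to $1$ near their supports,
with $\|\zeta\|_k\leq C_k2^{nk}$. Put
$$A_i=\lambda^{-\gamma/2}\zeta x_i,\quad B_i=\lambda^{\gamma/2}f_i,\quad
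\Gamma=[A_1,B_1]*\cdots*[A_d,B_d],\quad G=(-\Gamma)*F .$$
Let $\Gamma(s)$ be the same product formed from $sA$ and $sB$. By Lemma
\ref{estimates}, $\Gamma(s)=s^2W+O(s^3)$. Also
$\Lambda(-\Gamma(s))=\delta\beta(s)$, where $\beta(s)$ is a signed sum of
values of $b$. Let $r$ be the difference at $s=1$ between $\beta$ and its
Taylor polynomial of degree two. Since $\delta$ is linear, it follows that
$\Lambda(-\Gamma)=-W+\delta r$. Therefore
$$\iint\Lambda(G)\,dp\,dq=\delta a',\qquad
a'=a-Sa+r^\flat+b(-\Gamma,F)^\flat .$$

\noindent{\it Step 2: folding.} Fix functions $\psi_i$, supported in
$|p-v_i|\leq1/4$, with sum $1$ on $[-2,2]$. Put
$$\theta_i(p)=(\psi_1+\cdots+\psi_i)(2^np),\qquad
G_i=(-\theta_{i-1}G)*(\theta_iG).$$
Then $G=G_1*\cdots*G_{17}$, which gives (\ref{cut}). At points near which
$\theta_{i-1}G$ and $\theta_iG$ agree, the groupoid product in (\ref{graph}) is
a unit. Step 3 shows that the maps in (\ref{graph}) move points by less than
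$2^{-n-2}$. Hence $dG_i$ is supported in the convex set
$R_n'\cap\{|p-v_i2^{-n}|\leq2^{-n-1}\}$. So is $G_i$, because $d\geq2$.

Define $F_{n+1}$ by (\ref{fold}). Translations do not change
$\iint\Lambda(G_i)\,dp\,dq$. Thus we obtain a pair of level $n+1$ by adding to
$a'$ the forms $b^\flat$ arising from the product (\ref{fold}), and subtracting
those arising from $G_1*\cdots*G_{17}$. By (\ref{lossless}),
\begin{equation}\label{foldest}
N_k(n+1)\leq C_k^{n+1}N_k(G,a').
\end{equation}

\noindent{\it Step 3: estimates.} Write $X\lesssim Y$ for
$X\leq C^{n+1}\lambda^DY$. Only finitely many such inequalities will occur, and
we take a common exponent $D\geq 2l+8$. It depends on $l$, but not on $\gamma$
or $k_1$. In the norms of order at most $2l+6$, (\ref{hyp}) gives
$$F-SF,\ a-Sa\lesssim\lambda^{-2\gamma},\qquad
F,\ W\lesssim\lambda^{-\gamma},\qquad A,\ B\lesssim\lambda^{-\gamma/2}.$$
By (\ref{taylor}), $\Gamma-W$ and $r$ are $\lesssim\lambda^{-3\gamma/2}$ in the
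norm of order $l+4$. In particular $\Gamma\lesssim\lambda^{-\gamma}$ in this
norm. Again by (\ref{taylor}), the quadratic terms $G-F+\Gamma$,
$\Lambda(F)-F$ and $b(-\Gamma,F)$ are $\lesssim\lambda^{-2\gamma}$ in the norm
of order $4$. With (\ref{error}) and (\ref{foldest}), this gives
\begin{equation}\label{low}
N_4(G,a')+N_4(n+1)\leq C^{n+1}\lambda^{D-3\gamma/2}.
\end{equation}

For arbitrary $k$, the smoothing estimate gives
$$\|(A,B)\|_{k+l}\leq C_k^{n+1}\lambda^{l+2+\gamma/2}\big(1+N_k(n)\big).$$
This bounds $\Gamma$ and $r$. The unsmoothed function $F$ enters $G$ and $a'$
only through the maps estimated in (\ref{lossless}). Hence
\begin{equation}\label{high}
1+N_k(n+1)\leq C_k^{n+1}\lambda^{D+\gamma}\big(1+N_k(n)\big).
\end{equation}
Choose $\gamma=4(D+1)$, then $k_1=2\gamma+4(D+\gamma+1)$, and finally $\eta$
small. All the smallness conditions used above are then satisfied. Moreover,
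(\ref{hyp}) holds for $n=0$, and it propagates by (\ref{low}) and
(\ref{high}).

Since $\lambda_0\cdots\lambda_{n-1}\leq\lambda_n^4$, iterating (\ref{high})
gives, for every $k'$,
$$N_{k'}(n)\leq C_{k'}\lambda_n^{4(D+\gamma)+1}\big(1+N_{k'}(0)\big).$$
The exponent does not depend on $k'$. Interpolating with (\ref{hyp}), we get
$$N_k(n)\leq C_k\big(1+N_{k'}(0)\big)\lambda_n^{-3\gamma/4}$$
for $k'$ large in terms of $k$. By their definitions and (\ref{lossless}), all
the functions of index $n$ are bounded in $C^k$ by
$C_k^{n+1}(1+N_{k'}(0))\lambda_n^{-\gamma/4}$, after increasing $k'$. This
proves the theorem with $\vartheta=1/(2\gamma)$. \qed

\section{The abelianization}

\begin{thm}\label{main}
For every smooth Poisson manifold $M$, the kernel of
$$\Cal:\tHam(M)\longrightarrow\g/(\{\g,\g\}+{\cal C})$$
is the commutator subgroup of $\tHam(M)$. In particular, an element of
$\Ham(M)$ is a product of commutators in $\Ham(M)$ if and only if it is
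generated by a Hamiltonian $H$ with $\int_0^1H_t\,dt\in\{\g,\g\}$.
\end{thm}

The proof requires three lemmas. The first one is Weinstein's splitting theorem
\cite{W83}, with uniform bounds.

\begin{lemma}\label{charts}
Consider a $C^\infty$-bounded set of Poisson structures on the unit ball of
$\R^d$, with $\max|\pi^{ab}(0)|=1$. There are $\kappa,\tau>0$ such that each of
them admits a chart onto $\{|p|<200,\ |q|,|y|<4\}$ in which it equals $\tau$
times a structure (\ref{split}). The chart sends the ball of radius $3\kappa$
into $\{|p-100|,|q|,|y|\leq1\}$. The charts, their inverses and the structures
$\Pi$ are $C^\infty$-bounded.
\end{lemma}

\pf We may assume that $\pi^{12}(0)=1$. Let $p=x_1$, and let $q$ be the time
along the flow of $X_p$, counted from the hyperplane $x_2=0$. Then
$\{p,q\}=1$, so $X_p$ and $X_q$ commute. Extend $x_3,\dots,x_d$ from
$\{x_1=x_2=0\}$ to functions $y_i$ which are invariant under both flows. By the
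Jacobi identity, their brackets are invariant too. The construction uses only
flows and the inverse function theorem, so it works on a ball of uniform
radius, with uniform bounds. A fixed dilation and a translation finish the
proof. \qed

\begin{lemma}\label{whitney}
Let $\alpha$ be flat. Then $\chi(\alpha)$ is a finite sum of terms
$\chi(\sum_j\alpha_j)$ of the following kind. There are disjoint balls of radii
$r_j$ in a relatively compact coordinate domain. Each of them contains a chart
as in Lemma \ref{charts}, taken after dilation by $r_j^{-1}$, in which $\pi$ is
$c_j$ times a structure (\ref{split}). The structures $\Pi_j$ are
$C^\infty$-bounded, and $c_j$ is a fixed multiple of $r_j^{-1}$. The form
$\alpha_j$ is supported in $\{|p-100|,|q|,|y|\leq1\}$, and
$$\|\alpha_j\|_k\leq C_{k,m}\,r_j^m\quad\mbox{for all }k,m .$$
Any finite number of the constants $C_{k,m}$ can be made arbitrarily small,
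without changing the charts.
\end{lemma}

\pf Fragmentation preserves flatness, so we may assume that $\alpha$ is
supported in a compact subset $K$ of a coordinate ball. The function
$\rho=\max|\pi^{ab}|$ is Lipschitz near $K$, and every derivative of $\alpha$
is $O(\rho^m)$ for all $m$.

For $z\in K\setminus Z$ put $r(z)=c\rho(z)$. We take $c$ so small that
$B(z,r(z))$ stays near $K$, and that $\rho$ varies by at most a factor $2$ on
this ball. The structures $\rho(z)^{-1}\pi^{ab}(z+r(z)w)$ on the unit ball
satisfy the hypotheses of Lemma \ref{charts}.

By Vitali's lemma, there are points $z_j$ such that the balls
$B(z_j,\kappa r_j)$ cover $K\setminus Z$, while the balls
$B(z_j,\kappa r_j/5)$ are disjoint. Here $r_j=r(z_j)$. Each ball $B(z_j,r_j)$
meets a bounded number of the others, so these balls fall into finitely many
families of disjoint balls. Take functions $\psi_j$, supported in
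$B(z_j,2\kappa r_j)$, with sum $1$ on $K\setminus Z$ and with
$\|\psi_j\|_k\leq C_kr_j^{-k}$.

Let $\theta_l$ be the sum of the $\psi_j$ in the first $l$ families. Extended
by zero on $Z$, the form $\theta_l\alpha$ is smooth, and all its derivatives
are again $O(\rho^m)$. Subdivide $\alpha$ into $N$ parts and apply
(\ref{frag}) to each part. The flows in that formula are $C^\infty$-bounded and
move a point $x$ by $O(\rho(x)/N)$. For large $N$, each factor is thus
supported in the balls $B(z_j,3\kappa r_j)$ of one family. It satisfies the
required bounds with $C_{k,m}=O(1/N)$. \qed

Fix one such family of charts. A Hamiltonian $h$ for the structure
(\ref{split}), supported in the $j$-th chart, will be identified with the
Hamiltonian $c_j^{-1}h$ on $M$, which has the same flow.

Put $s_{jn}=r_j2^{-n}$. Since the balls are disjoint,
$\sum_{j,n}s_{jn}^d<\infty$. Call a family of functions $E=(E_{jn})$
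{\em rapid} if $\|E_{jn}\|_k=O(s_{jn}^m)$ for all $k$ and $m$. It does not
matter whether the norms are taken in the charts or on $M$. The sum of a rapid
family of Hamiltonians converges in every $C^k$ norm, so it belongs to
${\cal P}$. If the terms are supported in disjoint open sets, the flow of the
sum agrees with the flow of each term on the corresponding set, and it is the
identity elsewhere.

Let $E$ be a rapid family of small functions, with $E_{jn}$ supported in
$R_n'$. For $50\leq u\leq102$, the translate $T_{u2^{-n}}H^{E_{jn}}$ is
supported in the slab
$$O_{jn}=\{40\cdot2^{-n}<p<120\cdot2^{-n},\ |q|,|y|<3\}$$
of the $j$-th chart. The slabs for which $n$ has a given parity are disjoint.
Define
$$\Theta_u(E)=\chi\Big(\sum_{j,\ n\ {\rm even}}T_{u2^{-n}}H^{E_{jn}}\Big)
+\chi\Big(\sum_{j,\ n\ {\rm odd}}T_{u2^{-n}}H^{E_{jn}}\Big).$$

\begin{lemma}\label{theta}
We have $\Theta_u(E*E')=\Theta_u(E)+\Theta_u(E')$, and $\Theta_u(E)$ does not
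depend on $u$.
\end{lemma}

\pf The homotopies in the proof of Lemma \ref{estimates} form a rapid family.
Their sums, one for each parity, are homotopies on $M$. This proves additivity.

Fix a parity and two values $u,u'$, and write $i=(j,n)$. Let $H_i$ and $H_i'$
be the two translates of $H^{E_i}$. Multiplying $(u-u')2^{-n}q$ by a cut-off
function, we get a function $S_i$ supported in $O_i$ whose flow, for
$0\leq t\leq1$, translates the support of $H_i$ to that of $H'_i$. The norms of
the $S_i$ grow at most like powers of $s_i^{-1}$.

The sum of the $S_i$ need not be smooth, so we perform the translations in many
short steps. By a diagonal argument, there are integers $m_i\to\infty$ such
that $\|H_i\|_{m_i}\leq s_i^{2m_i}$ for all but finitely many $i$. Put
$N_i=\lceil s_i^{-m_i}\rceil$. Then both $(S_i/N_i)$ and $(N_iH_i)$ are rapid.
Let
$$H_{i,l}=(\phi_{S_i}^{l/N_i})_*H_i,\qquad
Y_i=H_{i,0}\#\cdots\#H_{i,N_i-1}.$$
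The $H_{i,l}$ are translates of $H_i$. If $\|\psi-{\rm id}\|_k\leq1$, then
$$\|\phi\circ\psi-{\rm id}\|_k\leq\|\psi-{\rm id}\|_k+C_k\|\phi-{\rm id}\|_k.$$
Since $(N_iH_i)$ is rapid, the products of inverse flows occurring in $Y_i$ are
therefore $C^k$-bounded in the charts. Hence $(Y_i)$ is rapid.

Let $H$, $H'$, $Y$ be the sums of the $H_i$, $H_i'$, $Y_i$, and let
$\sigma\in\Ham(M)$ be the time-one map of $\sum S_i/N_i$. On each slab
$\sigma_*H_{i,l}=H_{i,l+1}$, so that $H\#\sigma_*Y=Y\#H'$. It follows that
$\chi(H)=\chi(H')$. \qed

\noindent{\it Proof of Theorem \ref{main}:} By Proposition \ref{calabi} and
Theorem \ref{zeros}, it suffices to show that $\chi(\sum_j\alpha_j)=0$ for a
family as in Lemma \ref{whitney}.

Relative to the structure (\ref{split}), the $j$-th Hamiltonian is
$\delta(c_j^2\alpha_j)$. Translate it by $T_{-100}$, solve (\ref{HJ}), and let
$F_{j0}$ be the endpoint of the resulting path. As in Lemma \ref{estimates},
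linear interpolation to the path $tF_{j0}$ gives a homotopy, together with a
1-form $\beta_j$, supported in $R_0$, such that
$\Lambda(F_{j0})=\delta\beta_j$. Thus $(F_{j0},\beta_j^\flat)$ is a pair of
level $0$. These pairs and homotopies are $O(r_j^m)$ in every $C^k$ norm, for
all $m$. Hence
\begin{equation}\label{start}
\chi\Big(\sum_j\alpha_j\Big)=\chi\Big(\sum_jT_{100}H^{F_{j0}}\Big).
\end{equation}

By the last assertion of Lemma \ref{whitney}, we may assume that
$\epsilon_j=N_{k_1}(F_{j0},\beta_j^\flat)\leq\eta<1$ for all $j$. Apply Theorem
\ref{iteration} in each chart. All the resulting families are rapid, because
$$\epsilon_j^{\,\vartheta(5/4)^n}\leq
\epsilon_j^{\,\vartheta/2}\,\eta^{\,\vartheta(5/4)^n/2}.$$
Let $F=(F_{jn})$ and $F^+=(F_{j,n+1})$, and let $G_1,\dots,G_{17}$ be the
families appearing in (\ref{cut}). By Lemma \ref{theta}, the commutators in
(\ref{cut}) contribute nothing. Using also (\ref{fold}), we get
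$$\Theta_{100}(F)=\sum_i\Theta_{100}(G_i)=\sum_i\Theta_{100-v_i}(G_i)
=\Theta_{100}(F^+)=\Theta_{50}(F^+).$$
Since $50\cdot2^{-n}=100\cdot2^{-n-1}$, the sums defining $\Theta_{50}(F^+)$
are those defining $\Theta_{100}(F)$, with the terms $n=0$ omitted. For
Hamiltonians carried by disjoint slabs, the sum coincides with the product
$\#$. Therefore the right-hand side of (\ref{start}) is zero.

The last assertion of the theorem follows, since $\tHam(M)\to\Ham(M)$ maps
commutator subgroup onto commutator subgroup. \qed

The Lie algebra of Hamiltonian vector fields is $\g/{\cal C}$. So we have:

\begin{cor}\label{perfect}
The group $\tHam(M)$ is perfect if and only if its Lie algebra is perfect. In
that case $\Ham(M)$ is perfect.
\end{cor}

\noindent{\bf Examples}

\noindent{\bf (i)} Let $\pi$ be a constant Poisson structure on the torus
$\mathbb T^d$. A function lies in $\{\g,\g\}$ if and only if its Fourier
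coefficients $f_k$ vanish when $\pi^\sharp k=0$, and the remaining quotients
$f_k/|\pi^\sharp k|$ decrease rapidly. Hence $\tHam(\mathbb T^d)$ is perfect if
and only if there are $c,s>0$ such that $|\pi^\sharp k|\geq c|k|^{-s}$ for all
$k\in\mathbb Z^d$ with $\pi^\sharp k\neq0$. Perfectness results for tori go
back to \cite{He73,B78}; see also \cite{R01}.

\medskip

\noindent{\bf (ii)} Let $M=\mathfrak k^*$, where $\mathfrak k$ is the Lie
algebra of a compact connected group $K$. The $K$-average $\bar f$ of $f\in\g$
is a Casimir function. Convolution with the Green function of $K$ gives
$u\in\g$ with $f-\bar f=\sum X_{x_i}^2u$, where the $x_i$ form an orthonormal
basis of $\mathfrak k$ for an invariant metric. Hence $\Ham(\mathfrak k^*)$ is
perfect.

\begin{cor}
Suppose that $\pi$ has no zero. The commutator subgroup of $\Ham(M)$ is simple
if and only if every symplectic leaf is dense.
\end{cor}

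\pf We follow the usual displacement argument \cite{T74,B78}. A prime will
denote the commutator subgroup, and we put ${\cal G}=\Ham(M)'$. In a splitting
chart every germ of a function has the form $\{p,f\}$. Thus, by Theorem
\ref{main}, ${\cal G}$ is transitive on each leaf. If a leaf is not dense, the
elements which fix it pointwise form a proper non-trivial normal subgroup.

Suppose that all the leaves are dense, and let ${\cal N}\neq1$ be normal in
${\cal G}$. Some $g\in{\cal N}$ displaces a non-empty open set $U$. If
$a,b\in{\cal G}$ are supported in $U$, then $[a,b]=[[a,g],b]\in{\cal N}$.
Choose a non-empty open set $V\subset U$ and $h,k\in\Ham(U)$ such that $V$,
$hV$ and $kV$ are disjoint. For $a,b\in\Ham(V)$ we have
$[a,b]=[[a,h],[b,k]]$. Hence $\Ham(V)'\subset{\cal N}$.

The translates $\psi V$, with $\psi\in{\cal G}$, cover $M$. By Proposition
\ref{calabi} and fragmentation, every element of ${\cal G}$ is a product of
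maps $\phi^1_\alpha$, with each $\alpha$ supported in one of these translates.
By Theorem \ref{main}, applied to the manifold $\psi V$, each factor lies in
$\Ham(\psi V)'\subset{\cal N}$. \qed

\noindent{\bf Remark.} By Theorem \ref{main}, the abelianization of $\Ham(M)$
itself is the quotient of $\g/(\{\g,\g\}+{\cal C})$ by the Calabi classes of
the Hamiltonian loops. We do not compute this subgroup in general.

\begin{thebibliography}{99}

\bibitem{B78} A. Banyaga, Sur la structure du groupe des diff\'eomorphismes qui
pr\'eservent une forme symplectique, {\it Comment. Math. Helv.} 53 (1978).

\bibitem{C22} A. Cabrera, Generating functions for local symplectic groupoids
and non-perturbative semiclassical quantization, {\it Comm. Math. Phys.} 395
(2022).

\bibitem{HR99} S. Haller and T. Rybicki, On the group of diffeomorphisms
preserving a locally conformal symplectic structure, {\it Ann. Global Anal.
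Geom.} 17 (1999).

\bibitem{H82} R. Hamilton, The inverse function theorem of Nash and Moser,
{\it Bull. Amer. Math. Soc.} 7 (1982).

\bibitem{Hel40} O. Helmer, Divisibility properties of integral functions,
{\it Duke Math. J.} 6 (1940).

\bibitem{He73} M. Herman, Sur le groupe des diff\'eomorphismes du tore,
{\it Ann. Inst. Fourier} 23 (1973).

\bibitem{K87} M. Karasev, Analogues of the objects of Lie group theory for
nonlinear Poisson brackets, {\it Math. USSR Izv.} 28 (1987).

\bibitem{M71} J. Mather, The vanishing of the homology of certain groups of
homeomorphisms, {\it Topology} 10 (1971).

\bibitem{M74} J. Mather, Commutators of diffeomorphisms, {\it Comment. Math.
Helv.} 49 (1974).

\bibitem{Mo66} J. Moser, A rapidly convergent iteration method and non-linear
partial differential equations I, {\it Ann. Scuola Norm. Sup. Pisa} 20 (1966).

\bibitem{R95} T. Rybicki, The identity component of the leaf preserving
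diffeomorphism group is perfect, {\it Monatsh. Math.} 120 (1995).

\bibitem{R01} T. Rybicki, On foliated, Poisson and Hamiltonian diffeomorphisms,
{\it Differential Geom. Appl.} 15 (2001).

\bibitem{R10} T. Rybicki, Commutators of contactomorphisms, {\it Adv. Math.}
225 (2010).

\bibitem{S77} F. Sergeraert, Feuilletages et diff\'eomorphismes infiniment
tangents \`a l'identit\'e, {\it Invent. Math.} 39 (1977).

\bibitem{T74} W. Thurston, Foliations and groups of diffeomorphisms,
{\it Bull. Amer. Math. Soc.} 80 (1974).

\bibitem{W83} A. Weinstein, The local structure of Poisson manifolds,
{\it J. Differential Geom.} 18 (1983).

\bibitem{W87} A. Weinstein, Symplectic groupoids and Poisson manifolds,
{\it Bull. Amer. Math. Soc.} 16 (1987).

\end{thebibliography}

\end{document}
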